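\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{Rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\SST}{\mathsf{SST}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\ca}{\mathsf{a}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title[Cyclic sieving on highest weight crystals]{A criterion for the cyclic sieving phenomenon on highest weight crystals}
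\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B(\La)$ be a highest weight crystal of arbitrary finite type. With no assumption on $\La$ or $n$, we determine when a cyclic group of order $n$ can act on $B(\La)$ so that the $q$-dimension is a cyclic sieving polynomial. The answer is a system of congruences for the numbers $(\beta,\La+\rho)$. It depends only on $\La$ modulo $n$, and the zero class gives a theorem of Oh and Park. We also find all partitions $\la$ for which the crystal operator $\cc$ on $\SST_m(\la)$ exhibits the cyclic sieving phenomenon with the principally specialized Schur polynomial. This settles the cases $1<\gcd(m,|\la|)<m$ that Oh and Park left open.
\end{abstract}

\maketitle

\section*{Introduction}

Let a cyclic group $C$ of order $n$ act on a finite set $X$, and put $\zeta_d=e^{2\pi i/d}$. Following Reiner, Stanton and White \cite{RSW04}, a triple $(X,C,F(q))$ with $F\in\N[q]$ exhibits the \emph{cyclic sieving phenomenon} if, for each $d\mid n$, an element of order $d$ has exactly $F(\zeta_d)$ fixed points. Here $\N=\Z_{\ge0}$.

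A basic example is the set $\SST_m(\la)$ of semistandard tableaux of shape $\la$ with entries at most $m$, together with the polynomial
\begin{equation}\label{eq:fla}
f_\la(q)=q^{-\kappa(\la)}s_\la(1,q,\dots,q^{m-1}),\qquad \kappa(\la)=\textstyle\sum_i(i-1)\la_i .
\end{equation}
Rhoades \cite{Rho10} proved that promotion gives a cyclic sieving phenomenon when $\la$ is a rectangle. Oh and Park \cite{OP19} proved the same for the operator $\cc=s_1\cdots s_{m-1}$ coming from the crystal structure, when $\gcd(m,|\la|)=1$.

The polynomial $f_\la$ is the type $A$ case of the $q$-dimension $\dim_qB(\La)$ of a highest weight crystal. In \cite[Theorem 3.2]{OP21}, Oh and Park showed that some action of $C$ on $B(\La)$ has $\dim_qB(\La)$ as a cyclic sieving polynomial, provided that
\begin{equation}\label{eq:OP}
n\mid(\beta,\La)\quad\text{for every positive root }\beta .
\end{equation}
This confirmed a conjecture of Alexandersson and Amini \cite{AA19}. Lee and Oh \cite{LO22} obtained results for skew shapes, again under divisibility assumptions. They also recorded the problem of finding the conditions under which an action exists for a non-rectangular $\la$. The analogous problem for standard tableaux, with $n=|\la|$, was solved by Alexandersson, Pfannerer, Rubey and Uhlin \cite{APRU21}. There it is enough that the values at the $n$th roots of unity be nonnegative integers. For $q$-dimensions this is not enough (Example \ref{ex:B2}).

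In this paper, we remove the assumption \eqref{eq:OP} and solve the existence problem for every finite type, every $\La$ and every $n$. We allow a shift, so let $F=q^s\dim_qB(\La)$ with $s\in\N$. Consider the multisets
\[
\cN=\{(\beta,\La+\rho)\}_{\beta>0},\qquad \cD=\{(\beta,\rho)\}_{\beta>0}.
\]
We prove that the following are equivalent (Theorem \ref{thm:main}).
\begin{enumerate}
\item[(a)] There is an action of $C$ for which $(B(\La),C,F)$ exhibits the cyclic sieving phenomenon.
\item[(b)] $F(\zeta_d)\in\N$ for all $d\mid n$, and $\{d\mid n: F(\zeta_d)\neq0\}$ is closed under taking divisors.
\item[(c)] Whenever $d\mid n$ and $\cN$ and $\cD$ contain equally many multiples of $d$, the two multisets agree modulo $d$ up to signs, and
\[
2s+\sum_{a\in\cN}(a\bmod d)\equiv\sum_{b\in\cD}(b\bmod d)\pmod{2d}.
\]
\end{enumerate}
The same holds for the second $q$-dimension $\dim_q^\vee B(\La)$, and we compute the number of orbits of each size. Condition (c) depends only on $\cN$ modulo $n$, so the theorem of Oh and Park follows from the trivial case $\La=0$ (Corollary \ref{cor:periodic}). In type $A$ the criterion can be expressed through cores of $\la$ (Corollary \ref{cor:A}).

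The values of $q$-dimensions at roots of unity are well understood; see \cite[Theorem 4.3]{RSW04} and \cite{NPP25}. The difficulty is to show that the M\"obius sums which should count orbits are nonnegative. We express each of them as a sum of coefficients of a smaller quotient of $q$-integers, which we call a \emph{section}. Positivity of the sections of $\dim_q^\vee B(\La)$ is deduced from a theorem of Feigin, Frenkel and Rybnikov \cite{FFR10}. For $\dim_qB(\La)$ positivity can fail in types $G_2$ and $F_4$, and these cases are treated directly.

We then return to the operator $\cc$. The case $m\mid|\la|$ was settled in \cite[Theorem 4.4]{OP21}, and the cases $1<\gcd(m,|\la|)<m$ were left open there. We show that, for $\ell(\la)<m$ and $\gcd(m,|\la|)>1$, the triple $(\SST_m(\la),\lan\cc\ran,f_\la)$ exhibits the cyclic sieving phenomenon exactly in the following cases (Theorem \ref{thm:c}):
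\begin{itemize}
\item $\la=(a)$, $(a^{m-1})$ or $(1^a)$;
\item $m\equiv2\pmod 4$ and $\la=(2,2)$ or $(2^{m-2})$;
\item $m=4$ and $\la=(a,a)$ with $a$ odd.
\end{itemize}
As in \cite{OP21}, the actions in (a) are shown to exist but are not described combinatorially. Finding such a description in general remains open.

The paper proceeds as follows. Section \ref{sec:prelim} recalls the $q$-dimensions and defines their sections. Section \ref{sec:values} studies values at roots of unity, and Section \ref{sec:pos} proves the positivity results. The criterion is established in Section \ref{sec:main}. Section \ref{sec:c} deals with the operator $\cc$.

\section{$q$-dimensions and their sections}\label{sec:prelim}

Let $\g$ be a finite-dimensional simple Lie algebra over $\C$, with positive roots $\Delta^+$ and Weyl vector $\rho$. The invariant form is normalized so that short roots have square length $2$. For a dominant integral weight $\La$, let $B(\La)$ be the highest weight crystal, and set
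\[
\dim_qB(\La)=\sum_{b\in B(\La)}q^{(\rho,\La-\mathrm{wt}\,b)},\qquad
\dim_q^\vee B(\La)=\sum_{b\in B(\La)}q^{\lan\rho^\vee,\La-\mathrm{wt}\,b\ran}.
\]
For finite multisets $\cN,\cD$ of positive integers with $|\cN|=|\cD|$, write
\[
Q(\cN;\cD)=\frac{\prod_{a\in\cN}(1-q^a)}{\prod_{b\in\cD}(1-q^b)} .
\]
By the Weyl character formula (see \cite[\S10.10]{Kac90} and \cite[\S1]{OP21}), both $q$-dimensions have this form. With $\beta$ running over $\Delta^+$, the multisets are
\begin{equation}\label{eq:ND}
\begin{aligned}
\cN&=\{(\beta,\La+\rho)\},&\cD&=\{(\beta,\rho)\}&&\text{for }\dim_qB(\La),\\
\cN&=\{\lan\beta^\vee,\La+\rho\ran\},&\cD&=\{\lan\beta^\vee,\rho\ran\}&&\text{for }\dim_q^\vee B(\La).
\end{aligned}
\end{equation}
The two polynomials coincide in types $A$, $D$, $E$. The coefficients of $\dim_q^\vee B(\La)$ are weight multiplicities of a principal $\mathfrak{sl}_2$, so they are symmetric and unimodal (Dynkin; see \cite{St80}). We also need the following result.

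\begin{thm}[{\cite[Theorem 1]{FFR10}}]\label{thm:FFR}
Grade $\C[u_\beta:\beta\in\Delta^+]$ by $\deg u_\beta=\lan\beta^\vee,\rho\ran$. For each dominant integral weight $\La$, this ring contains a regular sequence $(P_\beta)_{\beta\in\Delta^+}$ of homogeneous polynomials with $\deg P_\beta=\lan\beta^\vee,\La+\rho\ran$.
\end{thm}

The $P_\beta$ are the no-monodromy conditions on a space of opers. The degrees are given in \S2.3 and in the proof of Corollary 2 of \cite{FFR10}, in the numbering of the arXiv version.

Let $\cN_d$ and $\cD_d$ be the submultisets of multiples of $d$. The cyclotomic polynomial $\Phi_d$ has multiplicity $o_d=|\cN_d|-|\cD_d|$ in $f=Q(\cN;\cD)$. Hence $f$ is a polynomial if and only if $o_d\ge0$ for all $d$. Assume that this is so. We say that $d$ is
\begin{itemize}
\item \emph{balanced} if $o_d=0$, that is, if $f(\zeta_d)\ne0$;
\item \emph{matched} if the elements of $\cN$ and $\cD$ can be numbered so that $a_i\equiv\pm b_i\pmod d$ for all $i$.
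\end{itemize}
Every divisor of a matched integer is matched and balanced. For balanced $e$, define the \emph{$e$th section} of $f$ by
\[
f^{(e)}=Q(\cN_e/e;\cD_e/e)=\prod_{k\ge2}\Phi_k^{\,o_{ek}}\in\Z[q].
\]
Then $k$ is balanced for $f^{(e)}$ if and only if $ek$ is balanced for $f$, in which case $(f^{(e)})^{(k)}=f^{(ek)}$. If $ek$ is matched for $f$, then $k$ is matched for $f^{(e)}$. Finally, put
\[
\Gamma(d)=\begin{cases}\prod_{a\in\cN_d}a\big/\prod_{b\in\cD_d}b&\text{if $d$ is balanced},\\0&\text{otherwise},\end{cases}
\qquad \delta_d=\sum_{a\in\cN}(a\bmod d)-\sum_{b\in\cD}(b\bmod d),
\]
where remainders are taken in $\{0,\dots,d-1\}$.

\section{Values at roots of unity}\label{sec:values}

In this section, $f=Q(\cN;\cD)$ is any polynomial of the above form.

\begin{lem}\label{lem:value}
If $d$ is balanced and $\omega$ is a primitive $d$th root of unity, then
\begin{equation}\label{eq:value}
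f(\omega)=\Gamma(d)\,\frac{\prod_{a\in\cN\setminus\cN_d}(1-\omega^a)}{\prod_{b\in\cD\setminus\cD_d}(1-\omega^b)} .
\end{equation}
If $d$ is matched, then $f(\zeta_d)=\Gamma(d)\,e^{\pi i\delta_d/d}$.
\end{lem}

\begin{proof}
When $d$ divides $a$ and $b$, the ratio $(1-q^a)/(1-q^b)$ tends to $a/b$ as $q\to\omega$. This gives \eqref{eq:value}. For $0<a<d$ we have
\[
1-\zeta_d^a=-2i\sin(\pi a/d)\,e^{\pi ia/d}.
\]
If $d$ is matched, the factors $-2i\sin(\cdot)$ in \eqref{eq:value} cancel.
\end{proof}

The next lemma is a variant of Franz's independence lemma \cite{Fr35}, and is proved by the same classical method.

\begin{lem}\label{lem:Franz}
Suppose that, for every $e\mid d$, the number $|f(\omega)|$ is nonzero and is the same for all primitive $e$th roots of unity $\omega$. Then $d$ is matched.
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=1$ being trivial. Put
\[
\phi(j)=\sum_{a\in\cN}\cos(2\pi aj/d)-\sum_{b\in\cD}\cos(2\pi bj/d).
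\]
The proper divisors of $d$ are matched, so $\phi(j)=0$ whenever $\gcd(j,d)>1$. Hence $\phi=\sum_\chi c_\chi\chi$, summed over the Dirichlet characters modulo $d$. Since $\sum_{j=1}^d\phi(j)=d\,o_d=0$, the principal character $\chi_0$ has coefficient zero.

Recall that $\log|1-e^{i\theta}|=-\sum_{j\ge1}\cos(j\theta)/j$ for $\theta\notin2\pi\Z$. The contributions of $\cN_d$ and $\cD_d$ to $\phi$ cancel. So, for $u$ prime to $d$, \eqref{eq:value} gives
\[
\log|f(\zeta_d^u)|-\log\Gamma(d)=-\sum_{j\ge1}\frac{\phi(uj)}{j}=-\sum_{\chi\ne\chi_0}c_\chi L(1,\chi)\,\chi(u).
\]
The left side does not depend on $u$. Characters are linearly independent and $L(1,\chi)\ne0$, so all $c_\chi$ vanish. Thus $\phi=0$. This says that the multisets $\cN\cup(-\cN)$ and $\cD\cup(-\cD)$ have the same Fourier transform on $\Z/d\Z$. They therefore agree modulo $d$, and $d$ is matched.
\end{proof}

Fix $n\ge1$ and $s\in\N$, and put $F=q^sf$. For the rest of this section we assume:
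\begin{equation}\label{eq:cond}
\text{every balanced divisor $d$ of $n$ is matched and satisfies }\delta_d+2s\equiv0\pmod{2d}.
\end{equation}
By Lemma \ref{lem:value}, it follows that $F(\zeta_d)=\Gamma(d)$ for all $d\mid n$. The key point is that every section has the same property, after a suitable shift.

\begin{lem}\label{lem:shift}
Assume \eqref{eq:cond}, and let $e\mid n$ be balanced. There is $t\in\Z$ such that
\[
\zeta_k^{\,t}f^{(e)}(\zeta_k)=\Gamma(ek)\qquad\text{for all }k\mid n/e .
\]
\end{lem}

\begin{proof}
If $ek$ is not balanced, both sides vanish for any $t$. Fix $k\mid n/e$ with $ek$ balanced, and number the elements so that $a_i\equiv\pm b_i\pmod{ek}$. Let $J=\{i:a_i\not\equiv b_i \pmod{ek}\}$, and put
\[
\nu(c)=\#\{i\in J:c\mid b_i\},\qquad \gamma=s-\sum_{i\in J}b_i,\qquad\gamma'=-\sum_{i\in J,\ e\mid b_i}b_i/e .
\]
Apply \eqref{eq:value} to $f$ and to $f^{(e)}$, using $(1-\omega^{-b})/(1-\omega^b)=-\omega^{-b}$. For $c\mid ek$ and $l\mid k$ we obtain
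\[
F(\zeta_c)=\Gamma(c)\,(-1)^{|J|-\nu(c)}\zeta_c^{\gamma},\qquad
f^{(e)}(\zeta_l)=\Gamma(el)\,(-1)^{\nu(e)-\nu(el)}\zeta_l^{\gamma'}.
\]
Since $F(\zeta_c)=\Gamma(c)>0$, the first formula gives $\zeta_c^\gamma=(-1)^{|J|-\nu(c)}$. Hence
\[
(-1)^{\nu(e)-\nu(el)}=\zeta_e^\gamma\,\zeta_{el}^\gamma,
\]
and both factors on the right are $\pm1$. If $e\mid\gamma$, the right side equals $\zeta_l^{\gamma/e}$. If $e\nmid\gamma$, then $(\zeta_{el}^\gamma)^l=\zeta_e^\gamma=-1$. This forces $\zeta_{el}^\gamma=-1$, and the right side equals $1$.

In either case there is $t_k\in\Z$ with $\zeta_l^{t_k}f^{(e)}(\zeta_l)=\Gamma(el)>0$ for all $l\mid k$. For two such $k,k'$, taking $l=\gcd(k,k')$ shows that $t_k\equiv t_{k'}\pmod l$. By the Chinese remainder theorem, there is one $t$ with $t\equiv t_k\pmod k$ for all of them.
\end{proof}

With $\mu$ the M\"obius function, we define
\begin{equation}\label{eq:a}
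\ca_M=\frac1M\sum_{k\mid M}\mu(k)\,\Gamma(nk/M)\qquad(M\mid n).
\end{equation}

\begin{prop}\label{prop:orbits}
Assume \eqref{eq:cond}, and let $n=eM$. If $e$ is not balanced, then $\ca_M=0$. If $e$ is balanced and $t$ is as in Lemma \ref{lem:shift}, then $\ca_M$ is the sum of the coefficients of $q^j$ in $f^{(e)}$ over all $j\equiv1-t\pmod M$. In particular $\ca_M\in\Z$.
\end{prop}

\begin{proof}
By \eqref{eq:cond}, the balanced divisors of $n$ are closed under taking divisors. This gives the first assertion.

Let $e$ be balanced and $k\mid M$. As $\Gamma(ek)$ is rational, Galois conjugation gives $\omega^tf^{(e)}(\omega)=\Gamma(ek)$ for every primitive $k$th root of unity $\omega$. The primitive $k$th roots of unity sum to $\mu(k)$. Therefore
\[
\ca_M=\frac1M\sum_{\omega^M=1}\omega^{t-1}f^{(e)}(\omega),
\]
which is the stated sum of coefficients.
\end{proof}

\section{Positivity of the sections}\label{sec:pos}

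We now take $f$ to be a $q$-dimension, with $\cN$ and $\cD$ as in \eqref{eq:ND}. The first proof restricts to a fixed subspace, as in Springer's theory of regular elements \cite{Sp74}.

\begin{prop}\label{prop:vee}
If $f=\dim_q^\vee B(\La)$ and $e$ is balanced, then $f^{(e)}\in\N[q]$.
\end{prop}

\begin{proof}
The only common zero of the polynomials $P_\beta$ of Theorem \ref{thm:FFR} is the origin. Let $U$ be the subspace defined by $u_\beta=0$ for all $\beta$ with $e\nmid\deg u_\beta$. Each $P_\beta$ of degree not divisible by $e$ vanishes on $U$. There remain $|\cN_e|=|\cD_e|=\dim U$ polynomials, and their only common zero in $U$ is the origin. They form a homogeneous system of parameters of $\C[U]$, and hence a regular sequence. The quotient ring has Hilbert series $f^{(e)}(q^e)$.
\end{proof}

It remains to consider $\dim_qB(\La)$ in the types which are not simply laced.

\begin{prop}\label{prop:BC}
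Let $\g$ be of type $B_r$ or $C_r$. If $f=\dim_qB(\La)$ and $e$ is balanced, then $f^{(e)}\in\N[q]$.
\end{prop}

\begin{proof}
In suitable coordinates, $\La+\rho$ is given by integers $x_1>\dots>x_r>0$, which have equal parity in type $B_r$, and
\[
\cN=\{x_i\pm x_j\}_{i<j}\cup\{2x_i\}\quad(C_r),\qquad \cN=\{x_i\pm x_j\}_{i<j}\cup\{x_i\}\quad(B_r).
\]
The multiset $\cD$ arises in the same way from $\rho=(r,\dots,2,1)$ in type $C_r$, and from $\rho=(2r-1,\dots,3,1)$ in type $B_r$. Write $(q)_t=\prod_{j=1}^t(1-q^j)$.

\smallskip
\emph{Case 1: type $C_r$.} Sort the $x_i$ into classes according to their residues $\pm c$ modulo $e$. Each element of $\cN_e$ involves only one class, so $\prod_{a\in\cN_e}(1-q^{a/e})$ is a product over the classes. A class with $k$ members contributes $h\,\pi_1\cdots\pi_k$, where $h\in\N[q]$ and the factors $\pi_j$ are as follows.
\[
\begin{array}{l|l|l}
\text{class}&\pi_j&h\\ \hline
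2c\not\equiv0&(q)_{j-1}&\text{a }\dim_q\text{ of type }A_{k-1}\\
c\equiv e/2&(q)_{2j-1}&\text{a }\dim_q^\vee\text{ of type }B_k\\
c\equiv0&(q)_{2j-1}(1+q^j)&\text{a }\dim_q\text{ of type }C_k
\end{array}
\]
In the first line, change signs so that all members are congruent to $c$; the relevant elements of $\cN_e$ are then their absolute differences. In the other lines the numbers $x_i/e$ are half-integers and integers, respectively. In each line $\pi_1\cdots\pi_k$ is the denominator of $h$. For $x=\rho$, every $h$ equals $1$.

Regard the $\pi_j$ of different classes as distinct factors. The \emph{level} of a factor is its order of vanishing at $q=1$. Then $x$ uses $r$ factors, and $|\cN_e|$ is the sum of their levels.

Build $\rho$ by adjoining the coordinates $j=1,2,\dots$ in turn. The $j$th step uses one new factor. Its level $L(j)$ is the number of multiples of $e$ in $\{1,\dots,2j\}\setminus\{j\}$. Thus $L(j)=\lfloor2j/e\rfloor$ if $e\nmid j$, and $L(j)=\lfloor(2j-1)/e\rfloor$ if $e\mid j$. If we continue indefinitely, every factor is used, in weakly increasing order of level. Moreover, a factor of the class $0$ is the last one of its level.

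Hence the $r$ factors used by $\rho$ have the least possible total level. Since $e$ is balanced, so do those used by $x$. With $t=L(r)$, both $x$ and $\rho$ therefore use all factors of level less than $t$, none of higher level, and equally many of level $t$.

Each factor of level $t$ equals $(q)_t$, apart from at most one, which equals $(q)_t(1+q^{(t+1)/2})$. If $\rho$ uses that one, then it uses all factors of level $t$, and so does $x$. It follows that $f^{(e)}$ is the product of the polynomials $h$, possibly multiplied by $1+q^{(t+1)/2}$.

\smallskip
\emph{Case 2: type $B_r$, $e$ odd.} The numbers $x_i\pm x_j$ are even, and the table becomes
\[
\begin{array}{l|l|l}
\text{class}&\pi_j&h\\ \hline
c\not\equiv0&(q^2)_{j-1}&\text{a }\dim_{q^2}\text{ of type }A_{k-1}\\
c\equiv0&(q^2)_{2j-1}/(1+q^{2j-1})&\text{a }\dim_q\text{ of type }B_k.
\end{array}
\]
Now $L(j)$ counts the multiples of $e$ in $\{2,4,\dots,4j-4\}\cup\{2j-1\}$, so $L(j)=\lfloor(2j-1)/e\rfloor$. The levels again increase weakly, but a factor of the class $0$ is the first one of its level. Thus $\rho$ uses the special factor of level $t=L(r)$ whenever there is one. As in Case 1, $f^{(e)}$ is the product of the polynomials $h$, possibly multiplied by $1+q^t$.

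\smallskip
\emph{Case 3: type $B_r$, $e=2e'$.} We have $\cD_2/2=\cD'$, where $\cD'=\bigcup_{j=1}^r\{1,\dots,2j-2\}$.

Suppose that the $x_i$ are even. Then $\cN/2$ is the numerator multiset of a polynomial $g=\dim_q^\vee B(\La')$ of type $C_r$. The denominator multiset of $g$ is $\cD''=\cD'\cup\{1,3,\dots,2r-1\}$. Since $g$ is a polynomial,
\[
|\cN_e|\ge|\cD''_{e'}|\ge|\cD'_{e'}|=|\cD_e| .
\]
Equality holds throughout, because $e$ is balanced. So $f^{(e)}=g^{(e')}$, and Proposition \ref{prop:vee} applies.

Suppose that the $x_i$ are odd. Let $g=\dim_q^\vee B(\La')$ in type $C_{2r}$, where the coordinates of $\La'+\rho$ are $x_1,\dots,x_r,2,4,\dots,2r$, arranged in decreasing order. In $g^{(2)}$, the factors coming from the even coordinates cancel, and what remains is $f^{(2)}$. So $f^{(e)}=g^{(e)}$, and Proposition \ref{prop:vee} applies again.
\end{proof}

For the two remaining types we use an elementary lemma.

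\begin{lem}\label{lem:small}
A polynomial $Q(\cN;\cD)$ lies in $\N[q]$ in each of the following cases.
\begin{enumerate}
\item Every element of $\cD$ is $1$ or $2$.
\item One element of $\cD$ is $3$, the others are $1$ or $2$, and $\cN$ contains no more $1$'s than $\cD$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $j$ be the number of $2$'s in $\cD$. Then $\cN$ has at least $j$ even elements, and in case (2) it has a multiple of $3$. If the elements can be paired so that each $b\in\cD$ divides its partner, we are done.

Otherwise we are in case (2), $\cN$ has exactly $j$ even elements, and one of them has the form $6k$. As $\cN$ has at least $j+1$ elements greater than $1$, it contains an odd $a\ge3$. Now
\[
Q(6k,a;2,3)=\frac{1-q^{6k}}{1-q^6}\,\bigl(1+q^2+q^3+\dots+q^{a-1}+q^{a+1}\bigr),
\]
and the other elements can be paired as before.
\end{proof}

\begin{prop}\label{prop:GF}
Let $\g$ be of type $G_2$ or $F_4$, let $f=\dim_qB(\La)$, and let $e$ be matched. Then $f^{(e)}\in\N[q]$, except possibly in the following cases.
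\begin{enumerate}
\item[(E1)] The type is $G_2$, $e=2$, and for some odd $v$,
\[
\cN=\{2,\ 3v,\ 3v+2,\ 3v+4,\ 3v+6,\ 6v+6\}.
\]
\item[(E2)] The type is $F_4$, $e=3$, and there are distinct integers $y_1,y_2,y_3\equiv1\pmod3$ with sum $0$ such that
\[
\cN=\{3,3,6\}\cup\{2|y_i-y_j|\}_{i<j}\cup\bigcup_{k=1}^3\bigl\{|2y_k|,\,|2y_k|,\,|2y_k\pm3|,\,|2y_k\pm6|\bigr\}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $e\ge2$.

\smallskip
\emph{Type $G_2$.} For some positive integers $u$ and $v$,
\[
\cN=\{u,\,3v,\,u+3v,\,2u+3v,\,3u+3v,\,3u+6v\},\qquad\cD=\{1,3,4,5,6,9\}.
\]
For $e\ge4$, Lemma \ref{lem:small}(1) applies. For $e=3$ we have $f^{(3)}=Q(v,u+v,u+2v;1,2,3)$, and Lemma \ref{lem:small}(2) applies. For $e=2$ we have $\cD_2/2=\{2,3\}$, so Lemma \ref{lem:small}(2) applies unless $2\in\cN$, that is, $u=2$. Then $v$ is odd because $2$ is balanced, and we are in case (E1).

\smallskip
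\emph{Type $F_4$.} In the usual coordinates, $\La+\rho=(y_1,\dots,y_4)\in\Z^4\cup(\Z+\frac12)^4$, and
\begin{equation}\label{eq:F4}
\begin{aligned}
\cN&=\{2|y_i\pm y_j|\}_{i<j}\cup\{2|y_i|\}\cup\{|y_1\pm y_2\pm y_3\pm y_4|\},\\
\cD&=\{2,2,4,4,6,6,8,8,10,12,14,16\}\cup\{1,1,2,3,4,5,5,6,7,9,10,11\}.
\end{aligned}
\end{equation}
The multiset $\cN$ does not change if $y$ is moved by the Weyl group. So we may permute the $y_i$ and change their signs. We may also assume $y\in\Z^4$. Indeed, if $y$ is half-integral, make $\sum y_i$ odd by a sign change and then apply the reflection $y_i\mapsto y_i-\frac12\sum_j y_j$.

For $e\ge5$, Lemma \ref{lem:small}(1) applies.

Let $e=2$. As $|\cD_2|=16$, the sum $\sum y_i$ is odd. Then $\cN_2/2=\{|y_i\pm y_j|\}\cup\{|y_i|\}$ is the numerator multiset of a polynomial $g=\dim_q^\vee B(\La')$ of type $C_4$. Comparing denominators gives
\[
f^{(2)}=(1-q)g/(1-q^8).
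\]
We use an argument of Andrews \cite{An04}. By unimodality, $(1-q)g$ has nonnegative coefficients in degrees at most $\frac12\deg g$. The same is then true of $f^{(2)}$. Since $f^{(2)}$ is a symmetric polynomial of degree less than $\deg g$, all its coefficients are nonnegative.

Let $e=4$. Then $2$ is balanced, so one or three of the $y_i$ are odd. Accordingly $|\cN_4|$ is $9$ or $7$. As $\cD_4/4=\{1,1,1,2,2,3,4\}$, we may assume that $y_1,y_2,y_3$ are odd. Then
\[
f^{(4)}=g^{(2)}\cdot\frac{1-q^{|y_4|/2}}{1-q},
\]
where $g$ is the $\dim_q$ of type $B_3$ with coordinates $|y_1|,|y_2|,|y_3|$. Proposition \ref{prop:BC} applies to $g^{(2)}$.

Let $e=3$. We have $|\cN_3|=24,9,9,6,9$ according as $0,1,2,3,4$ of the $y_i$ are prime to $3$. Since $\cD_3/3=\{1,2,2,2,3,4\}$, we may assume $y_1\equiv y_2\equiv y_3\equiv1$ and $y_4\equiv0\pmod3$. Put $\sigma=y_1+y_2+y_3$. Then $\cN_3/3=2\mathcal P\cup\mathcal R$, where
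\[
\mathcal P=\{|y_i-y_j|/3\}_{i<j\le3},\qquad \mathcal R=\{|2y_4|/3,\ |\sigma+y_4|/3,\ |\sigma-y_4|/3\}.
\]
In each of these triples, one element is the sum of the other two. So each has an even element, and each contains at most one $1$ unless it is $\{1,1,2\}$.

If $\mathcal R$ contains a multiple of $3$, write
\[
f^{(3)}=Q(\mathcal P;1,1,2)\big|_{q\to q^2}\cdot Q(\mathcal R;1,2,3).
\]
Otherwise $\mathcal P$ contains a multiple of $3$, because $f^{(3)}$ is a polynomial, and we write
\[
f^{(3)}=Q(\mathcal P;1,2,3)\big|_{q\to q^2}\cdot Q(\{6\}\cup\mathcal R;1,2,2,3).
\]
In both cases the factors are polynomials. They lie in $\N[q]$ by Lemma \ref{lem:small}, unless $\mathcal R=\{1,1,2\}$. In that case $|y_4|=3$ and $\sigma=0$, and \eqref{eq:F4} takes the form (E2).
\end{proof}

\begin{Rmk}
The exceptions do occur. The $7$-dimensional representation of $G_2$ has $f^{(2)}=1-q+q^2$, and the $26$-dimensional representation of $F_4$ has $f^{(3)}=1-q+q^2$.
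\end{Rmk}

\section{The criterion for cyclic sieving}\label{sec:main}

We first show that the two exceptions cause no harm.

\begin{lem}\label{lem:exc}
Assume \eqref{eq:cond} and let $n=eM$. In the cases {\rm(E1)} and {\rm(E2)} we have $\ca_M\ge0$.
\end{lem}

\begin{proof}
Call a prime $p\mid M$ \emph{active} if $ep$ is balanced. In that case $ep$ is matched, so $p$ is matched for $f^{(e)}$. Only products $k$ of distinct active primes contribute to $M\ca_M=\sum_{k\mid M}\mu(k)\Gamma(ek)$.

\smallskip
(E1) Here $f^{(2)}=Q(1,3v+3;2,3)$. An active prime satisfies $1\equiv\pm2$ or $\pm3\pmod p$, so it is $2$ or $3$.

If $3$ is active, then $3$ is a balanced divisor of $n$. But $\delta_3=5-4$ is odd, contrary to \eqref{eq:cond}. If $2$ is active, then \eqref{eq:cond} applies to $d=2$ and $d=4$. From $\delta_2=0$ we see that $s$ is even. On the other hand,
\[
\delta_4\equiv(18v+20)-28\equiv2\pmod 4,
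\]
which again contradicts \eqref{eq:cond}. So no prime is active, and $M\ca_M=\Gamma(2)>0$.

\smallskip
(E2) The sums of the remainders of the six elements attached to $y_k$ are as follows.
\[
\begin{array}{c|cccc}
&y_k\ge4&y_k=1&y_k=-2&y_k\le-5\\ \hline
\text{modulo }3&12&10&7&6\\
\text{modulo }6&18&16&16&18
\end{array}
\]
The other elements of $\cN$ contribute $0$ modulo $3$ and $6$ modulo $6$. The corresponding sums for $\cD$ are $27$ and $60$.

By \eqref{eq:cond}, $\delta_3$ is even, so some $y_k$ equals $-2$. The $y_k$ are distinct and have sum $0$. Hence they are $-2$, $3j+4$, $-3j-2$ for some $j\ge1$, and
\[
f^{(3)}=Q(\{1,1,2\}\cup2\mathcal P;\,1,2,2,2,3,4),\qquad\mathcal P=\{j,\,j+2,\,2j+2\}.
\]
The numerator has one more $1$ than the denominator. So an active prime satisfies $1\equiv\pm2,\pm3$ or $\pm4\pmod p$, and it is $2$, $3$ or $5$.

If $5$ were active, all elements of $\mathcal P$ would be $\pm1$ modulo $5$. This is impossible, since one is the sum of the other two. If $2$ were active, \eqref{eq:cond} would apply to $d=2$ and $d=6$. But $\delta_2=0$ makes $s$ even, while $\delta_6=58-60$ makes $s$ odd.

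Therefore $M\ca_M=\Gamma(3)$, or else $3$ is active and $M\ca_M=\Gamma(3)-\Gamma(9)$. In the latter case, exactly one element $z$ of $\mathcal P$ is divisible by $3$. Let $z',z''$ be the other two. Then $\Gamma(3)=zz'z''/6$ and $\Gamma(9)=2z/3$. We have $z'z''=4$ if $j=1$, and $z'z''\ge8$ if $j\ge2$. Thus $\Gamma(3)\ge\Gamma(9)$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\La$ be any dominant integral weight, let $f$ be $\dim_qB(\La)$ or $\dim_q^\vee B(\La)$, and put $F=q^sf$ with $s\in\N$. For every $n\ge1$, the following are equivalent.
\begin{enumerate}
\item[(a)] A cyclic group $C$ of order $n$ can act on $B(\La)$ so that $(B(\La),C,F)$ exhibits the cyclic sieving phenomenon.
\item[(b)] $F(\zeta_d)\in\N$ for all $d\mid n$, and $F(\zeta_d)\ne0$ implies $F(\zeta_e)\ne0$ whenever $e\mid d\mid n$.
\item[(c)] Every balanced divisor $d$ of $n$ is matched and satisfies $\delta_d+2s\equiv0\pmod{2d}$.
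\end{enumerate}
If they hold, then any action as in {\rm(a)} has exactly $\ca_M$ orbits of size $M$ for each $M\mid n$, with $\ca_M$ as in \eqref{eq:a}, and
\[
F(q)\equiv\sum_{M\mid n}\ca_M\,\frac{q^n-1}{q^{n/M}-1}\pmod{q^n-1}.
\]
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). A point fixed by an element of $C$ is fixed by all its powers.

(b)$\Rightarrow$(c). Let $d\mid n$ be balanced. For each $e\mid d$, the number $F(\zeta_e)$ is a nonzero integer, so $F$ takes this value at all primitive $e$th roots of unity. By Lemma \ref{lem:Franz}, $d$ is matched. Lemma \ref{lem:value} gives $F(\zeta_d)=\Gamma(d)e^{\pi i(\delta_d+2s)/d}$. This number is positive, so $\delta_d+2s\equiv0\pmod{2d}$.

(c)$\Rightarrow$(a). Let $n=eM$. By Proposition \ref{prop:orbits}, $\ca_M$ is an integer, and it vanishes if $e$ is not balanced. If $e$ is balanced, then it is matched. Propositions \ref{prop:vee}, \ref{prop:BC} and \ref{prop:GF} show that $f^{(e)}\in\N[q]$ outside the cases (E1) and (E2), and then $\ca_M\ge0$ by Proposition \ref{prop:orbits}. In the two exceptional cases, $\ca_M\ge0$ by Lemma \ref{lem:exc}.

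M\"obius inversion of \eqref{eq:a} gives
\begin{equation}\label{eq:inv}
\sum_{M\mid n/d}M\ca_M=\Gamma(d)=F(\zeta_d)\qquad(d\mid n).
\end{equation}
For $d=1$ the right side is $|B(\La)|$. So we can let $C$ act on $B(\La)$ with $\ca_M$ orbits of size $M$ for each $M\mid n$. The left side of \eqref{eq:inv} is then the number of fixed points of an element of order $d$, which proves (a).

Finally, the equations \eqref{eq:inv} determine the numbers of orbits. They also show that the two sides of the congruence agree at every $n$th root of unity.
\end{proof}

\begin{cor}\label{cor:periodic}
Suppose that $n\mid(\beta,\La-\La')$ for all $\beta\in\Delta^+$. Then $q^s\dim_qB(\La)$ satisfies Theorem \ref{thm:main}{\rm(a)} if and only if $q^s\dim_qB(\La')$ does. The same holds for $\dim_q^\vee$, with $\beta^\vee$ in place of $\beta$.
\end{cor}

\begin{proof}
Condition (c) involves only the residues modulo $n$ of the elements of $\cN$.
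\end{proof}

Taking $\La'=0$ and $s=0$ recovers \cite[Theorems 2.5 and 3.2(1)]{OP21}.

Now let $\g=\mathfrak{sl}_m$, and let $\la$ be a partition with at most $m$ parts. The crystal is $\SST_m(\la)$, and its $q$-dimension is the polynomial $f_\la$ of \eqref{eq:fla}. We have $\cN=\{x_i-x_j\}_{i<j}$, where $x_i=\la_i+m-i$. We refer to \cite[\S2.7]{JK81} for cores.

\begin{cor}\label{cor:A}
For $d\mid n$, put $r_d=m\bmod d$. A cyclic group $C$ of order $n$ can act so that $(\SST_m(\la),C,q^sf_\la)$ exhibits the cyclic sieving phenomenon if and only if the following holds. For every $d\mid n$ such that the $d$-core of $\la$ fits in a rectangle with $r_d$ rows and $d-r_d$ columns,
\begin{enumerate}
\item the $d$-core is empty, or is a rectangle with $r_d$ rows or with $d-r_d$ columns, and
\item $2s+\sum_{i<j}\bigl((x_i-x_j)\bmod d\bigr)\equiv\sum_{i<j}\bigl((j-i)\bmod d\bigr)\pmod{2d}$.
\end{enumerate}
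\end{cor}

\begin{proof}
Write $r=r_d$ and $m=kd+r$. Let $n_c$ be the number of $x_i$ congruent to $c$ modulo $d$. Then $|\cN_d|=\sum_c\binom{n_c}2$. This sum is minimal exactly when every $n_c$ is $k$ or $k+1$, which is the case for $\la=\emptyset$. So $d$ is balanced if and only if the $d$-core has beta-numbers $\{0,\dots,kd-1\}\cup(kd+S)$ for an $r$-subset $S$ of $\{0,\dots,d-1\}$. This means that the core fits in the stated rectangle.

Let $d$ be balanced. If $S$ is empty or is an interval of $\Z/d\Z$, then the residues of the $x_i$ are a translate of those for $\la=\emptyset$, so $d$ is matched. Conversely, let $r>0$. The multiplicity of the residue $1$ in $\cN\cup(-\cN)$ is
\[
\sum_cn_cn_{c+1}=dk^2+2kr+\#\{c\in S:c+1\in S\}.
\]
The last term is $r-1$ for $\la=\emptyset$, and it takes this value only when $S$ is an interval of $\Z/d\Z$. These intervals correspond to the cores in (1). Now apply Theorem \ref{thm:main}.
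\end{proof}

\begin{Ex}
Let $\g=\mathfrak{sl}_3$, $n=4$ and $s=0$. Then $\cN=\{a,b,a+b\}$ and $\cD=\{1,1,2\}$, where $\La+\rho=a\varpi_1+b\varpi_2$. The condition for $d=2$ always holds. The integer $4$ is balanced when $(a,b)$ is congruent to
\[
(1,1),\ (1,2),\ (2,1),\ (2,3),\ (3,2)\ \text{or}\ (3,3)\pmod 4 .
\]
In these cases it is matched, and $\delta_4=0,2,2,2,2,4$ respectively. So an action exists for exactly $11$ of the $16$ classes of weights modulo $4$. The assumption \eqref{eq:OP} covers one class.
\end{Ex}

\begin{Ex}\label{ex:B2}
For the spin representation of type $B_2$, we have $\dim_qB(\La)=(1+q)(1+q^3)$. Its values at $\zeta_1,\zeta_2,\zeta_4$ are $4,0,2$. Hence the second requirement in Theorem \ref{thm:main}(b) cannot be dropped.
\end{Ex}

\section{The crystal operator $\cc$ on $\SST_m(\la)$}\label{sec:c}

The symmetric group $\mathfrak S_m$, with $m\ge2$, acts on the crystal $\SST_m(\la)$. A simple reflection $s_i$ acts by a power of $\tilde e_i$ or $\tilde f_i$, and it fixes every tableau whose weight it fixes. Let $\lan\cc\ran$ be the cyclic group of order $m$ generated by $\cc=s_1\cdots s_{m-1}$.

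Let $V(\la)$ be the irreducible $\GL_m$-module of highest weight $\la$. For $d\mid m$, let $w_d$ be a permutation matrix of cycle type $(d^{m/d})$. Let $E_d(\la)\subset V(\la)$ be the sum of the weight spaces whose weights are fixed by $w_d$. We call $\la$ \emph{$d$-scalar for $\GL_m$} if $w_d$ acts on $E_d(\la)$ as a scalar. This does not depend on the choice of $w_d$. It is also unaffected by dualizing or by twisting with the determinant. A related question, for the longest Weyl group element on zero weight spaces, is studied in \cite{LS18}.

\begin{lem}\label{lem:fix}
Let $d\mid m$.
\begin{enumerate}
\item The operator $\cc^{m/d}$ has $\dim E_d(\la)$ fixed points, and $E_d(\la)\ne0$ if and only if $d$ divides $|\la|$.
\item We have $|f_\la(\zeta_d)|\le\dim E_d(\la)$, with equality if and only if $\la$ is $d$-scalar.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The stabilizer of a dominant weight is generated by simple reflections, so it fixes every tableau of that weight. By conjugation, the same holds for all weights. This gives the number of fixed points.

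A weight fixed by $w_d$ has size divisible by $d$. Conversely, suppose $d$ divides $|\la|=km+r$, where $0\le r<m$. Then $((k+1)^r,k^{m-r})$ is a weight of $V(\la)$. Since $d\mid r$, one of its rearrangements is fixed by $w_d$.

(2) The eigenvalues of $w_d$ are $1,\zeta_d,\dots,\zeta_d^{m-1}$. So $s_\la(1,\zeta_d,\dots,\zeta_d^{m-1})$ is the trace of $w_d$ on $V(\la)$, and this equals its trace on $E_d(\la)$. Now use the triangle inequality.
\end{proof}

For $k\le m$, write $\nu\prec\la$ if $\nu$ is a partition with at most $k$ parts and $\la_i\ge\nu_i\ge\la_{i+m-k}$ for $1\le i\le k$. This is the condition for $V(\nu)$ to occur in the restriction of $V(\la)$ to $\GL_k$ (see \cite[Chapter 8]{GW09}).

\begin{lem}\label{lem:branch}
Let $\nu\prec\la$, and suppose that $d$ divides $k$, $m$, $|\nu|$ and $|\la|$. If $\la$ is $d$-scalar for $\GL_m$, then $\nu$ is $d$-scalar for $\GL_k$.
\end{lem}

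\begin{proof}
We may assume $k<m$ and $w_d\in\GL_k\times\GL_{m-k}$. As a module for this subgroup, $V(\la)$ contains some $V(\nu)\otimes V(\nu')$, and $d$ divides $|\nu'|$. So $E_d(\la)$ contains $E_d(\nu)\otimes E_d(\nu')$, and $E_d(\nu')\ne0$. A tensor product of invertible operators on nonzero spaces is scalar only if both factors are scalar.
\end{proof}

\begin{lem}\label{lem:base}
\
\begin{enumerate}
\item Let $p$ be an odd prime dividing $|\nu|$. If $\nu$ is $p$-scalar for $\GL_p$, then removing its columns of length $p$ leaves $(a)$ or $(a^{p-1})$ for some $a\ge0$.
\item Let $|\nu|$ be even. Then $\nu$ is $2$-scalar for $\GL_4$ if and only if $\nu_1,\dots,\nu_4$ take at most two distinct values.
\item If $a\ge2$ is even, then $(a,a)$ is not $4$-scalar for $\GL_4$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $\nu_p=0$ and $\nu\ne\emptyset$. The space $E_p(\nu)$ is an $\mathfrak S_p$-module. Since $w_p$ has odd order and is conjugate to its inverse, the scalar is $1$. So the triple $(\SST_p(\nu),\lan\cc\ran,s_\nu(1,q,\dots,q^{p-1}))$ exhibits the cyclic sieving phenomenon. By \cite[Theorem 4.4]{OP21}, when $p$ divides $|\nu|$ this happens only for $\nu=(a)$ or $(a^{p-1})$.

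(2) Take $w_2=(12)(34)$. A constituent $V(\alpha)\otimes V(\alpha')$ for $\GL_2\times\GL_2$ meets $E_2(\nu)$ exactly when the spins $j=(\alpha_1-\alpha_2)/2$ and $j'=(\alpha'_1-\alpha'_2)/2$ are integers. The intersection is then a line, on which $w_2$ acts by
\[
(-1)^{\alpha_2+\alpha_2'}=(-1)^{|\nu|/2-j-j'}.
\]

As $|\nu|$ is even, $\mathrm{SL}_4$ acts through $\mathrm{SO}_6$, and $\mathrm{SL}_2\times\mathrm{SL}_2$ acts through the standard $\mathrm{SO}_4$. The highest weight $(k_1,k_2,k_3)$ for $\mathrm{SO}_6$ satisfies
\[
2k_2=(\nu_1-\nu_2)+(\nu_3-\nu_4),\qquad k_1-|k_3|=\min(\nu_1-\nu_3,\ \nu_2-\nu_4).
\]
The spins $j,j'$ correspond to the highest weight $(l_1,l_2)=(j+j',j-j')$ of $\mathrm{SO}_4$. By the branching rules \cite[Chapter 8]{GW09}, this weight occurs if and only if there are integers $t_1,t_2$ with
\[
k_1\ge t_1\ge k_2\ge t_2\ge|k_3|,\qquad t_1\ge l_1\ge t_2\ge|l_2| .
\]
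So $\nu$ is $2$-scalar if and only if $l_1$ has constant parity among the occurring weights with $l_1\equiv l_2\pmod2$.

If $k_2=0$, then $l_2=0$ and $l_1$ is even. If $k_1=|k_3|$, then $l_1=k_1$. In all other cases both $l_1=|k_3|$ and $l_1=|k_3|+1$ occur: take $t_1=k_1$, $t_2=\min(l_1,k_2)$ and $l_2=l_1\bmod2$. Finally, $k_2=0$ or $k_1=|k_3|$ holds exactly when the $\nu_i$ take at most two values.

(3) The dimension of $E_4((a,a))$ is the Kostka number $K_{(a,a),((a/2)^4)}=a/2+1\ge2$. However, $s_{(a,a)}(1,i,-1,-i)\in\{0,\pm1\}$ (see \cite[Lemma 4.3]{OP21}). Apply Lemma \ref{lem:fix}(2).
\end{proof}

\begin{thm}\label{thm:c}
Let $\la$ be a partition of length less than $m$, let $g=\gcd(m,|\la|)$, and let $s\in\N$. The triple $(\SST_m(\la),\lan\cc\ran,q^sf_\la)$ exhibits the cyclic sieving phenomenon if and only if $g\mid s$ and one of the following holds.
\begin{enumerate}
\item[(i)] $g=1$.
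\item[(ii)] $\la=(a)$, $(a^{m-1})$ or $(1^a)$ for some $a\ge0$.
\item[(iii)] $m\equiv2\pmod4$, $m\ge6$, and $\la=(2,2)$ or $(2^{m-2})$.
\item[(iv)] $m=4$ and $\la=(a,a)$ with $a$ odd.
\end{enumerate}
\end{thm}

\begin{proof}
The dual partition $\la^*$, with $\la^*_i=\la_1-\la_{m+1-i}$, has the same $g$, the same polynomial $f_\la$ and the same numbers of fixed points. The list is also closed under duality. So we may replace $\la$ by $\la^*$ when convenient.

First let $\la$ be in the list. By Lemma \ref{lem:fix}, if $d\mid m$ and $d\nmid g$, then $\cc^{m/d}$ has no fixed point and $f_\la(\zeta_d)=0$. We claim that for $d\mid g$, the value $f_\la(\zeta_d)$ is the number of fixed points. That number is positive, so the claim shows that the phenomenon holds exactly when $g\mid s$.

The claim is trivial for $d=1$, which settles (i). For $\la=(a)$ and $(1^a)$, the tableaux are multisets and subsets of $\{1,\dots,m\}$, rotated by $\cc$, and $f_\la$ is a $q$-binomial coefficient. So (ii) follows from \cite[Theorem 1.1]{RSW04} and duality.

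In (iii) and (iv) we have $g=2$. For $\la=(2,2)$, the fixed weights are rearrangements of $(2,2,0,\dots)$ and $(1,1,1,1,0,\dots)$. They account for $m/2+2\binom{m/2}2=(m/2)^2$ tableaux. The hook-content formula gives $f_\la=Q(m-1,m,m,m+1;1,2,2,3)$, so $f_\la(-1)=(m/2)^2$ as well. In (iv), the claim holds up to sign by Lemmas \ref{lem:fix} and \ref{lem:base}(2), and $f_\la(-1)\ge0$ by \eqref{eq:value}.

Conversely, suppose that the triple exhibits the cyclic sieving phenomenon. It remains to show that $\la$ is in the list. By Lemma \ref{lem:fix}, $\la$ is $d$-scalar for all $d\mid g$. We may assume $g>1$ and $\la_1\ge2$.

\smallskip
\emph{Case 1: an odd prime $p$ divides $g$.} If $m=p$, Lemma \ref{lem:base}(1) gives (ii). Let $m\ge2p$, and use Lemma \ref{lem:branch} with $k=d=p$.

Suppose that $\la_p>0$ and $\la_{m-p+1}<\la_1$, and put $c=\max(1,\la_{m-p+1})$. Then $(c+1,c^{p-2},c-1)\prec\la$, contrary to Lemma \ref{lem:base}(1). So, after dualizing if necessary, $\la_p=0$. Now every partition $\nu\subset\la$ satisfies $\nu\prec\la$. Taking $\nu=\la$ shows that $\la=(a)$ or $(a^{p-1})$. The second is impossible, because it contains $(2,1^{p-2})$. Hence (ii) holds.

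\smallskip
\emph{Case 2: $g$ is a power of $2$.} If $m=2$, then (ii) holds. If $m=4$, then (ii) or (iv) holds by Lemma \ref{lem:base}(2) and (3). Let $m\ge6$, and use Lemma \ref{lem:branch} with $k=4$ and $d=2$.

Suppose that $\la_3>0$ and $\la_{m-2}<\la_1$. If $\la_{m-3}\le\la_4+2$, put
\[
\nu=(c+1,c,c,c-1),\qquad c=\max(1,\ \la_{m-2},\ \la_{m-3}-1).
\]
Otherwise $m=6$ and $\la_3\ge\la_4+3$, and we put $\nu=(\la_3,\la_3-1,\la_4+1,\la_4)$. In both cases $\nu\prec\la$, the size of $\nu$ is even, and its entries take at least three values. This contradicts Lemma \ref{lem:base}(2).

So, after dualizing if necessary, $\la_3=0$. Then every $\nu\subset\la$ satisfies $\nu\prec\la$, and Lemma \ref{lem:base}(2) shows that $\la$ does not contain $(3,1)$. Since $|\la|$ is even and $\la_1\ge2$, it follows that $\la=(a)$ or $(2,2)$. If $\la=(2,2)$ and $4\mid m$, then Lemma \ref{lem:branch} with $k=d=4$ and $\nu=(2,2)$ contradicts Lemma \ref{lem:base}(3). Hence (ii) or (iii) holds.
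\end{proof}

\begin{Rmk}
Case (i) is \cite[Theorem 4.3]{OP19}. The choice $s=\kappa(\la)$ gives the unnormalized polynomial $s_\la(1,q,\dots,q^{m-1})$. With this choice, the case $g=m$ is \cite[Theorem 4.4]{OP21}, which was used above for prime $m$.
\end{Rmk}

\begin{thebibliography}{99}

\bibitem{AA19} P.~Alexandersson and N.~Amini, \emph{The cone of cyclic sieving phenomena}, Discrete Math. \textbf{342} (2019), 1581--1601.

\bibitem{APRU21} P.~Alexandersson, S.~Pfannerer, M.~Rubey, and J.~Uhlin, \emph{Skew characters and cyclic sieving}, Forum Math. Sigma \textbf{9} (2021), e41; arXiv:2004.01140.

\bibitem{An04} G.~E.~Andrews, \emph{The Friedman--Joichi--Stanton monotonicity conjecture at primes}, Unusual applications of number theory, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. \textbf{64}, Amer. Math. Soc., 2004, 9--15.

\bibitem{FFR10} B.~Feigin, E.~Frenkel, and L.~Rybnikov, \emph{Opers with irregular singularity and spectra of the shift of argument subalgebra}, Duke Math. J. \textbf{155} (2010), 337--363; arXiv:0712.1183.

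\bibitem{Fr35} W.~Franz, \emph{\"Uber die Torsion einer \"Uberdeckung}, J. Reine Angew. Math. \textbf{173} (1935), 245--254.

\bibitem{GW09} R.~Goodman and N.~R.~Wallach, \emph{Symmetry, representations, and invariants}, Graduate Texts in Mathematics \textbf{255}, Springer, 2009.

\bibitem{JK81} G.~James and A.~Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

\bibitem{Kac90} V.~G.~Kac, \emph{Infinite-dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem{LO22} S.-Y.~Lee and Y.-T.~Oh, \emph{Skew Schur polynomials and cyclic sieving phenomenon}, arXiv:2112.12394.

\bibitem{LS18} B.~Le Floch and I.~Smilga, \emph{Action of Weyl group on zero weight space}, arXiv:1806.00347.

\bibitem{NPP25} S.~Nadimpalli, S.~Pattanayak, and D.~Prasad, \emph{Character theory at a torsion element}, arXiv:2504.14684.

\bibitem{OP19} Y.-T.~Oh and E.~Park, \emph{Crystals, semistandard tableaux and cyclic sieving phenomenon}, Electron. J. Combin. \textbf{26} (2019), no.~4, Paper 4.39.

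\bibitem{OP21} Y.-T.~Oh and E.~Park, \emph{$q$-dimensions of highest weight crystals and cyclic sieving phenomenon}, arXiv:2008.03025.

\bibitem{RSW04} V.~Reiner, D.~Stanton, and D.~White, \emph{The cyclic sieving phenomenon}, J. Combin. Theory Ser. A \textbf{108} (2004), 17--50.

\bibitem{Rho10} B.~Rhoades, \emph{Cyclic sieving, promotion, and representation theory}, J. Combin. Theory Ser. A \textbf{117} (2010), 38--76.

\bibitem{Sp74} T.~A.~Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. \textbf{25} (1974), 159--198.

\bibitem{St80} R.~P.~Stanley, \emph{Unimodal sequences arising from Lie algebras}, Combinatorics, representation theory and statistical methods in groups, Dekker, 1980, 127--136.

\end{thebibliography}

\end{document}
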